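\documentclass[12pt]{amsart}
\usepackage[a4paper, total={16cm,23cm}]{geometry}
\usepackage{amsmath,amssymb}

\def\Real{\mathrm{Re\,}}
\def\Imag{\mathrm{Im\,}}
\def\PV{\mathrm{P}_{\mathrm{V}}}
\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title[Limit sets and poles of $\PV$]{Limit sets and the number of poles of the fifth Painlev\'e transcendents near the origin}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine limit sets of the fifth Painlev\'e transcendents at $x=0$, with no restriction on $\arg x$, and count their poles and zeroes there.
Each solution has an exponent $\sigma$, and its limit set lies in a chain of conics indexed by $\sigma+2\Z$.
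Unless $\cos\pi\sigma$ takes one of three resonant values, the limit set is either empty or an infinite disjoint union of conics.
This corrects an earlier statement that it is always non-empty, compact and connected.
Every non-constant solution takes each value $\big(\kappa(\Imag\sigma)^2/(12\pi)+o(1)\big)T^3/\log^2T$ times in $|x|<r$, $|\log x|<T$, where $\kappa\in\{0,1,2\}$.
For the non-resonant logarithmic solutions, this number is asymptotic to $\frac2\pi T(\log T/\log\log T)^2$.
\end{abstract}

\maketitle

\section{Introduction}
Joshi and Radnovi\'c \cite{JR} used the spaces of initial values of Okamoto \cite{Ok} to describe the limiting behaviour of solutions of
\begin{equation}\label{eq:PV}
\begin{split}
\PV\ :\ \frac{d^2y}{dx^2}=&\left(\frac{1}{2y}+\frac{1}{y-1}\right)\left(\frac{dy}{dx}\right)^2-\frac{1}{x}\frac{dy}{dx}+\frac{(y-1)^2}{x^2}\left(\alpha y+\frac{\beta}{y}\right)\\
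&\qquad+\frac{\gamma y}{x}+\frac{\delta y(y+1)}{y-1}.
\end{split}
\end{equation}
We return to their principal case, $x\to0$.
Like them, we assume $\delta\ne0$ and write $\theta_\infty^2=2\alpha$, $\theta_0^2=-2\beta$. We scale $x$ so that $\delta=-\frac12$.
A solution always means a non-constant one.
Solutions are meromorphic in the whole plane of $t=\log x$ \cite{HL}, and a punctured neighbourhood of $x=0$ is a left half-plane.

It is stated in \cite{JR} that the limit set of each solution as $\Real t\to-\infty$ is non-empty, compact and connected, and that an essential singularity at $x=0$ forces infinitely many poles and zeroes.
Here we identify the limit set and replace the infinitude of poles and zeroes by asymptotic formulae. The first statement turns out to need correction.
Fix any $r>0$ and $c\in\C\cup\{\infty\}$, and put
$$
n(T)=\#\{t\ :\ y=c,\ |e^t|<r,\ |t|<T\},
$$
counted with multiplicity. There are four main conclusions.

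\begin{list}{}{\setlength{\parsep}{2pt}\setlength{\leftmargin}{12pt}\setlength{\rightmargin}{12pt}\setlength{\itemindent}{-12pt}}
\item {\em The exponent of a solution:}
By Theorem \ref{th:exponent}, the energy of every solution is bounded in each sector $|\arg(-t)|\le\frac\pi2-\varepsilon$, and the solution has an exponent $\sigma$, defined up to sign and modulo $2\Z$. We call $\sigma$ \emph{resonant} if
\begin{equation}\label{eq:res}
\cos\pi\sigma\in\{\cos\pi(\theta_0+\theta_\infty),\ \cos\pi(\theta_0-\theta_\infty),\ -\cos\pi\gamma\}.
\end{equation}

\item {\em The limit set:}
It is always contained in a union of disjoint conics $\Gamma_{\sigma+2k}$, $k\in\Z$.
Theorem \ref{th:limit} finds it exactly for all non-resonant $\sigma$.
It is empty if $\sigma\in\R\setminus\Z$, and otherwise it is neither compact nor connected.

\item {\em The counting law:}
For all parameters and all solutions, Theorem \ref{th:count} gives
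$$
n(T)=\left(\frac{\kappa\,(\Imag\sigma)^2}{12\pi}+o(1)\right)\frac{T^3}{\log^2T},\qquad\kappa\in\{0,1,2\},
$$
in a sharper form with error $O(T^2)$. The integer $\kappa$ does not depend on $c$ or $r$. For non-real $\sigma$, it equals $2$ precisely when $\sigma$ is non-resonant.

\item {\em Logarithmic solutions:}
If $\sigma$ is a non-resonant integer, the same theorem gives
$$
n(T)\sim\frac2\pi\,T\left(\frac{\log T}{\log\log T}\right)^2.
$$
\end{list}
For resonant exponents we obtain only an inclusion for the limit set, and we do not decide between $\kappa=0$ and $\kappa=1$. The limit $x\to\infty$ is not treated.

The exponent $\sigma$ goes back to Jimbo \cite{Ji}; see also Andreev and Kitaev \cite{AK}.
The closest earlier work is by Shimomura \cite{Sh17}, who constructed convergent series of power and logarithmic type at $x=0$.
For generic non-real $\sigma$ he used a B\"acklund transformation to show that spirals of poles and zeroes alternate with spirals of $1$-points, with exponents running through $\sigma+\Z$.
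That the limit set can be unbounded may already be inferred from this.
The domains of convergence of those series depend on a bounded set of exponents, so they control any fixed number of spirals.
To find $n(T)$, one must control of the order of $T/\log T$ spirals at once, and this uniformity is our main task.

A Fourier series over the same exponents, for the tau function with generic monodromy, was found in \cite{GIL} and proved in \cite{LNR}.
Morbello \cite{Mo} showed that a compactification of the foliation carries two pencils of conics over $x=0$; these correspond to the two zones used below.
For the poles of the sixth transcendent near a critical point, see \cite{Gu}.
The value distribution results in \cite{Sh04,Sh08} concern the whole $t$-plane or sectors at $x=\infty$, and we know of no earlier asymptotic formula for $n(T)$.

The plan is the following.
Section \ref{sec:space} introduces symmetric coordinates, which are derived in Appendix \ref{sec:app}.
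Section \ref{sec:infinity} bounds the energy and defines the exponent.
In Section \ref{sec:passage} we follow a solution from one conic to the next.
Limit sets are found in Section \ref{sec:limit}, and poles and zeroes are counted in Section \ref{sec:count}.
The only fact about $\PV$ that the proofs of the theorems take from the literature is the meromorphy of its solutions.

\section{The space of initial values}\label{sec:space}
We write $t=\xi+i\tau$. A prime means $d/dt$, and $\partial_\omega$ is the real derivative in the direction of a unit complex number $\omega$.
Estimates are made in $|x|\le r$, where $r$ is arbitrary but fixed.
Constants in $O$, $\lesssim$ and $\asymp$ may depend on $r$ and on the solution.

\subsection{A symmetric system equivalent to $\PV$}
Put
$$
Q=\frac{y+1}{y-1},\qquad a=\theta_0+\theta_\infty,\quad b=\theta_0-\theta_\infty,\quad a_*=1-a,\quad b_*=\gamma.
$$
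Then (\ref{eq:PV}) is equivalent to the following version of the symmetric form of Noumi and Yamada \cite{NY}, in which the first equation defines $R$:
\begin{equation}\label{eq:system}
Q'=-\tfrac12xR(Q^2-1)-aQ+b,\qquad R'=\tfrac12xQ(R^2-1)-a_*R+b_*.
\end{equation}
The system is preserved by the involution $*$ that exchanges $(Q,a,b)$ with $(R,a_*,b_*)$ and changes the sign of $x$.
We shall use only $x'=x$ and $|x|=e^\xi$, so each statement about $Q$ has a mirror image about $R$.
Comparison of orders in (\ref{eq:system}) shows that the poles of $Q$ are simple and that $R=\pm1$ at each of them.

Define
$$
s=-\tfrac12xQR-a,\qquad\rho=x(b_*Q-bR)-\tfrac14x^2(Q^2+R^2-1).
$$
Then $s_*=-s-1$ and $\rho_*=\rho$. The two \emph{energies} are
\begin{equation}\label{eq:energies}
\Lambda=s^2+\rho,\qquad\Lambda_*=(s+1)^2+\rho=\Lambda+2s+1.
\end{equation}
We have
\begin{gather}
Q'^2=(Q^2-1)\big(\Lambda-b_*xQ+\tfrac14x^2(Q^2-1)\big)+a^2+b^2-2abQ,\label{eq:first}\\
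\begin{aligned}
Q''&=\Lambda Q-ab-\tfrac12b_*x(3Q^2-1)+\tfrac12x^2Q(Q^2-1),\\
\Lambda'&=b_*xQ-\tfrac12x^2(Q^2-1).
\end{aligned}\label{eq:second}
\end{gather}
Thus $(x,Q,Q',\Lambda)$ solves a polynomial system, and $\Lambda$ is holomorphic wherever $Q$ is.
When both $Q$ and $R$ are large, we write (\ref{eq:system}) as
\begin{equation}\label{eq:neck}
\begin{gathered}
\frac{Q'}Q=s+\frac bQ-\frac{s+a}{Q^2},\qquad\frac{R'}R=-s-1+\frac{b_*}R+\frac{s+a}{R^2},\\
s'=(s+a)\Big(1+\frac{Q'}Q+\frac{R'}R\Big).
\end{gathered}
\end{equation}

\subsection{The autonomous limit}\label{sec:auto}
For $x=0$, Equation (\ref{eq:first}) defines a surface $\mathcal S\subset\C^3$ with coordinates $(Q,Q',\Lambda)$.
It is the space of initial values with $y\ne1$ for the autonomous flow $Q''=\Lambda Q-ab$, $\Lambda'=0$.
Let $\Gamma_\lambda$ be the conic $\mathcal S\cap\{\Lambda=\lambda^2\}$.
For $\lambda\ne0$ the motion on it is
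$$
Q=\frac{ab}{\lambda^2}+Ae^{\lambda t}+Be^{-\lambda t},\qquad4AB=f(\lambda):=\Big(1-\frac{a^2}{\lambda^2}\Big)\Big(1-\frac{b^2}{\lambda^2}\Big).
$$
Hence $\Gamma_\lambda$ is a single orbit when $\lambda\notin\{0,\pm a,\pm b\}$.

\section{The solutions near the infinity set}\label{sec:infinity}
We measure closeness to the infinity set by $\Lambda$ in the \emph{$Q$-zone} $|Q|\le|R|$, and by $\Lambda_*$ in the \emph{$R$-zone} $|R|\le|Q|$.
A point $t$ with $|Q|=|R|$ is called a \emph{crossing}. Put
$$
q=(1+|Q|^2)^{1/2},\qquad q_*=(1+|R|^2)^{1/2},\qquad h=\log(q/q_*).
$$

\begin{lemma}\label{lem:size}
Where $h\le\log2$, we have
\begin{equation}\label{eq:size}
|x|q^2\lesssim(1+|\Lambda|)^{1/2},\qquad|\Lambda'|\lesssim|x|^{1/2}(1+|\Lambda|)^{1/2}.
\end{equation}
Where $|h|\le\log2$, we have
$$
1+|\Lambda|\asymp1+|\Lambda_*|\asymp1+|s|^2,\qquad|\rho|\lesssim|x|^{1/2}(1+|s|),\qquad|\partial_\omega h|\lesssim1+|s|.
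$$
If in addition $|s+a|\gtrsim1+|s|$, then
\begin{equation}\label{eq:h}
\partial_\omega h=\Real\big((2s+1)\omega\big)+O(|x|^{1/2}).
\end{equation}
\end{lemma}

\begin{proof}
Let $h\le\log2$ and $|Q|\ge K$, with $K$ a large constant. Then $|R|\ge K/3$, so $|xQ|$ and $|xR|$ are at most $6|s+a|/K$.
Hence $|\rho|\le\frac12|s|^2+O(1)$, which gives $1+|\Lambda|\asymp1+|s|^2$. Also $|x|q^2\lesssim|xQR|\lesssim1+|s|$.
For $|Q|\le K$ the first bound in (\ref{eq:size}) is trivial, and if $|h|\le\log2$ then $R$, $s$, $\Lambda$, $\Lambda_*$ are bounded too.
The second bound in (\ref{eq:size}) follows from the first and (\ref{eq:second}).

For $|h|\le\log2$ we now have $|xQ|^2+|xR|^2\lesssim|x|(1+|s|)$, which bounds $\rho$.
Since $Q'=sQ+b+\frac12xR$,
$$
\partial_\omega\log q=\Real(s\omega)+O(|s|q^{-2}+q^{-1}+|x|).
$$
Subtracting the mirror image gives the claims on $h$, because $q^2\gtrsim|s+a|/|x|$.
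\end{proof}

Let $\chi$ be a smooth non-decreasing function of $h$, equal to $0$ for $h\le-\log2$ and to $1$ for $h\ge\log2$. Define
$$
L=1+(1-\chi)|\Lambda|+\chi|\Lambda_*|.
$$
This is a finite, locally Lipschitz function of $t$. It is comparable to $1+|\Lambda|$ in the $Q$-zone and to $1+|\Lambda_*|$ in the $R$-zone. It is bounded wherever $Q$ and $\Lambda$ are bounded.

\begin{lemma}\label{lem:L}
The function $\log L$ is Lipschitz in $|x|\le r$. For each $\varepsilon>0$,
$$
L(t-\ell\omega)\le C_\varepsilon L(t)\qquad\text{whenever }\ell\ge0,\ \Real\omega\ge\varepsilon.
$$
\end{lemma}

\begin{proof}
Lemma \ref{lem:size} and $\Lambda_*-\Lambda=2s+1$ give $|\nabla L|\lesssim L$. For the second claim, put
$$
N_\omega(\lambda^2)=(\Real\omega\lambda)^2+(\Imag\lambda)^2=|\lambda^2|+\tfrac12\Real\big((\omega^2-1)\lambda^2\big).
$$
The function $N_\omega(\Lambda)$ is Lipschitz and comparable to $|\Lambda|$. So $L_\omega=1+(1-\chi)N_\omega(\Lambda)+\chi N_\omega(\Lambda_*)$ is comparable to $L$.
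Suppose that $L_\omega$ exceeds a large constant, and let $A=\Real((2s+1)\omega)$. Where $\chi'\ne0$, the number $|s|$ is large and
$$
\partial_\omega h=A+O(|x|^{1/2}),\qquad N_\omega(\Lambda_*)-N_\omega(\Lambda)=A\,\Real\omega+O(|x|^{1/2}|s|).
$$
The product of the leading terms is non-negative. With (\ref{eq:size}) this yields $\partial_\omega L_\omega\ge-C|x|^{1/2}L_\omega$.
The claim follows because $|x|^{1/2}$ has a bounded integral along the ray.
\end{proof}

\begin{theorem}\label{th:exponent}
For every solution, $L$ is bounded in each sector $|\arg(-t)|\le\frac\pi2-\varepsilon$.
Moreover, there is $\sigma\in\C$ with the following property. For each $M$, at all points where $L\le M$,
\begin{align*}
\cos\pi\sqrt{\Lambda}&=\cos\pi\sigma+O_M(|x|^{1/2})&&\text{if }|Q|\le\max(|R|,M),\\
\cos\pi\sqrt{\Lambda_*}&=-\cos\pi\sigma+O_M(|x|^{1/2})&&\text{if }|R|\le\max(|Q|,M).
\end{align*}
The constants in these two estimates do not depend on the solution.
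\end{theorem}

\begin{proof}
The first assertion is contained in Lemma \ref{lem:L}.
Let $L\le M$. If $|h|\le\log2$, or if $Q$ and $R$ are both bounded, then $s$ is bounded and $\rho=O(|x|^{1/2})$. By (\ref{eq:energies}),
\begin{equation}\label{eq:coscos}
\cos\pi\sqrt\Lambda+\cos\pi\sqrt{\Lambda_*}=O_M(|x|^{1/2}).
\end{equation}
Therefore $J=(1-\chi)\cos\pi\sqrt\Lambda-\chi\cos\pi\sqrt{\Lambda_*}$ satisfies $\nabla J=O_M(|x|^{1/2})$ wherever $L\le M$.
Since $L$ is bounded in each horizontal half-strip, $J$ has one and the same limit at the left end of every horizontal line. Denote it by $\cos\pi\sigma$.
If $L(t)\le M$, then $L\lesssim M$ on the half-line to the left of $t$, and so $J(t)=\cos\pi\sigma+O_M(|x|^{1/2})$.
Now use (\ref{eq:coscos}) again.
\end{proof}

\begin{definition}
The number $\sigma$ is the \emph{exponent} of the solution.
The elements of $\pm\sigma+2\Z$ are its \emph{$Q$-levels}, and those of $\pm\sigma+1+2\Z$ are its \emph{$R$-levels}.
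A $Q$-level is \emph{regular} if it is not in $\{0,\pm a,\pm b\}$, and an $R$-level if it is not in $\{0,\pm a_*,\pm b_*\}$.
\end{definition}

A level always carries its label $Q$ or $R$, and adding $1$ changes the label.
All but finitely many levels are regular. If $\sigma$ is non-resonant, then no $Q$-level equals $\pm a$ or $\pm b$ and no $R$-level equals $\pm a_*$ or $\pm b_*$, and conversely.

The zeroes of $\cos\pi\lambda-\cos\pi\sigma$ are at most double. Hence, where $L\le M$, a square root of the energy of the current zone is within $O_M(|x|^{1/4})$ of a level.
At a crossing with $L\le M$ and $x$ small, $s$ is equally close to a $Q$-level $\mu$, and $s_*$ to the $R$-level $-\mu-1$.
We call each of these two levels a \emph{type} of the crossing.

\section{The passage from one conic to the next}\label{sec:passage}
Let $d>0$ be a small constant.
We say that the solution is \emph{at the $Q$-level $\mu$} if it is in the $Q$-zone, $|x|\le d|\mu|$, and $\Lambda=\lambda^2$ with $|\lambda-\mu|\le d$. We then put
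$$
X_\pm=\frac12\Big(Q-\frac{ab}\Lambda\pm\frac{Q'}\lambda\Big),\qquad X=\max(|X_+|,|X_-|),\qquad w=|x|q+|x|^2q^2.
$$
At $R$-levels, the same letters denote the mirror images.
Constants in the next two lemmas are independent of $\mu$.

\begin{lemma}[Behaviour near a conic]\label{lem:local}
At a regular $Q$-level $\mu$ we have $X\asymp q$, $w\lesssim|x|^{1/2}|\mu|\lesssim d^{1/2}|\mu|^2$, and
\begin{equation}\label{eq:X}
\lambda'=O\Big(\frac w{|\mu|}\Big),\qquad X_\pm'=\pm\lambda X_\pm+O\Big(\frac{qw}{|\mu|}\Big),\qquad4X_+X_-=f(\lambda)+O\Big(\frac{q^2w}{|\mu|^2}\Big).
\end{equation}
At a crossing we have $|s+a|\asymp|\mu|$ and, for one choice of sign,
\begin{equation}\label{eq:cross}
s=\pm\lambda+O(|x|^{1/2}),\qquad X=|X_\pm|=\Big|\frac{2(s+a)}x\Big|^{1/2}\Big(1+O\Big(\frac{|x|^{1/2}}{|\mu|}\Big)\Big).
\end{equation}
\end{lemma}

\begin{proof}
For small $d$, both $\lambda$ and $f(\lambda)$ are bounded away from zero.
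The bound on $w$ comes from (\ref{eq:size}), and then (\ref{eq:first}) gives $Q'=O(|\mu|q)$.
By (\ref{eq:second}), $\Lambda'=O(w)$ and $Q''=\Lambda Q-ab+O(qw)$. These give the first two relations in (\ref{eq:X}), and the third is (\ref{eq:first}).
Clearly $X\lesssim q\lesssim1+X$, and the third relation gives $X\gtrsim1$.

At a crossing, $s^2=\lambda^2-\rho$ with $\rho=O(|x|^{1/2}|\mu|)$. This gives the formula for $s$, and $|s+a|\asymp|\mu|$ because $\mu\ne\pm a$.
Moreover $|Q|^2=2|s+a|/|x|$, so $Q'/Q=s+O(|x|^{1/2})$ by (\ref{eq:neck}). Substitute this into $X_\pm$.
\end{proof}

We call the crossing an \emph{entrance} to the level $\mu$ if the sign in (\ref{eq:cross}) is $-$, and an \emph{exit} if it is $+$.
A point where $|X_+|=|X_-|$ is a \emph{centre}. By (\ref{eq:X}), $q\asymp1$ at a centre.

\begin{lemma}[One passage]\label{lem:passage}
Let $\mu$ be a regular level with $\Real(\omega(\mu\pm\frac12))\ge c_0|\mu|$, and let $d$ be small in terms of $c_0>0$.
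Follow a ray in the direction $\omega$, starting at level $\mu$ from an entrance or from a point which is not a crossing.
While the solution is at level $\mu$, the ray meets at most one centre, where dominance passes from $X_-$ to $X_+$, and
\begin{equation}\label{eq:logX}
\partial_\omega\log X=\pm\Real(\omega\lambda)+O(|x|^{1/2})\qquad\text{where }X=|X_\pm|.
\end{equation}
If the solution stays at level $\mu$ for as long as it stays in the zone, then it reaches a crossing, and the first one is an exit.
\end{lemma}

\begin{proof}
Take a $Q$-level. Formula (\ref{eq:logX}) follows from (\ref{eq:X}), and its error is small compared with $c_0|\mu|$.
In particular, $|X_+/X_-|$ is strictly increasing at each centre.
The term $X_-$ cannot dominate for ever, as $X\gtrsim1$.
Nor can $X_+$, since $|x|X^2$ would grow exponentially, contrary to (\ref{eq:size}).
Finally, (\ref{eq:h}) shows that $\partial_\omega h<0$ at an entrance and $\partial_\omega h>0$ at an exit.
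\end{proof}

At an exit from the $Q$-level $\mu$, (\ref{eq:energies}) and (\ref{eq:cross}) give
\begin{equation}\label{eq:jump}
\Lambda_*=(\lambda+1)^2+O(|x|^{1/2}),\qquad s_*=-(\lambda+1)+O(|x|^{1/2}).
\end{equation}
So, for bounded $\mu$ and small $x$, a passage at level $\mu$ ends at a crossing of type $\mu$, and such a crossing is an entrance to the level $\mu+1$ if that level is regular.
The next theorem iterates this without any bound on the number of steps.

\begin{theorem}\label{th:stairs}
Let $\mu_n=\mu_0+n$ be consecutive levels with $0\le\Real\mu_0<1$, and put $k_n=\Real\mu_n+\frac12$.
Let $m\ge0$ be such that $\mu_n$ is regular for all $n>m$.
Let $t_m=\xi_m+i\tau$ be a crossing of type $\mu_m$, with $\xi_m$ sufficiently negative.
Then the part of the horizontal line to the right of $t_m$ that lies in $|x|\le r$ is covered by passages $[\xi_{n-1},\xi_n]+i\tau$ at the levels $\mu_n$, $n=m+1,m+2,\dots$, and
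\begin{equation}\label{eq:stairs}
k_n\xi_n=k_m\xi_m+n\log\frac{8n}e+O(\log2n)
\end{equation}
uniformly in $n$ and $t_m$.
\end{theorem}

\begin{proof}
We use the preceding estimates in $|x|\le er$, with $\omega=1$.
Consider a complete passage at level $\mu_n$.
At its two ends, $\log X=\frac12(\log2n-\xi)+O(1/n)$ by (\ref{eq:cross}). At its centre, $\log X=-\log2+O(1/n)$ by (\ref{eq:X}).
Integrate (\ref{eq:logX}) on both sides of the centre and add. Since $\Real\mu_n-\frac12=k_{n-1}$, we get
\begin{equation}\label{eq:step}
k_n\xi_n-k_{n-1}\xi_{n-1}=\log8n+O\Big(\frac1n+\int_{\xi_{n-1}}^{\xi_n}\big(|\lambda-\mu_n|+|x|^{1/2}\big)\,d\xi\Big).
\end{equation}
Because $1\lesssim X\lesssim|n/x|^{1/2}$, the same holds for an unfinished passage, with $\le$ in place of $=$ and $O(1)$ in place of $O(1/n)$.
We must check that the solution stays at level $\mu_n$ until the passage ends. Let $n_1$ be a large constant.

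For $n\le n_1$, Theorem \ref{th:exponent} gives $\lambda-\mu_n=O(|x|^{1/4})$ while $x$ is small.
Then (\ref{eq:step}) gives $\xi\le k_m\xi_m/k_n+O(1)$ throughout the passage, so $x$ does remain small.
These passages are therefore completed, and $\xi_{n_1}\to-\infty$ as $\xi_m\to-\infty$.

For $n>n_1$ the condition $|x|\le d|\mu_n|$ is automatic. As long as $|\lambda-\mu_n|\le d$, (\ref{eq:step}) reads
$$
(n+O(1))(\xi_n-\xi_{n-1})=\log8n-\xi_{n-1}+O(1).
$$
Hence a passage starting in $|x|\le r$ stays in $|x|<er$, and a complete one has length $\gtrsim(\log n)/n$. The latter fact implies
\begin{equation}\label{eq:summable}
\frac{e^{\xi_n/2}}n\lesssim\frac1{\log n_1}\int_{\xi_{n-1}}^{\xi_n}e^{\xi/2}\,d\xi.
\end{equation}
On each side of the centre, $\log(|x|X)$ is monotone with slope of size $\asymp n$.
So the integral of $w$ from the entrance to any point of the passage is $O(1/n)$ times the sum of the values of $w$ at these two points. It is thus $O(|x|^{1/2})$, and $\lambda$ changes by $O(|x|^{1/2}/n)$.
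By (\ref{eq:jump}), $\lambda-\mu_n$ changes by no more than this order at the crossing. Summing with (\ref{eq:summable}), we obtain
$$
|\lambda-\mu_n|\le C(n_1)\,e^{\xi_{n_1}/4}+\frac{C|x|^{1/2}}{\log n_1},
$$
with $C$ independent of $n_1$. Choose $n_1$, and then $\xi_m$, so that the right-hand side is below $d/2$.
By continuity and Lemma \ref{lem:passage}, every passage starting in $|x|\le r$ is completed.
The passages reach $|x|=r$, since $\sum(\log n)/n$ diverges.

We have also shown that $|\lambda-\mu_n|\lesssim|x|^{1/4}$ on all passages. So the integrals in (\ref{eq:step}) have a bounded sum, and (\ref{eq:stairs}) follows by summation and Stirling's formula.
\end{proof}

\begin{remark}
Two steps of (\ref{eq:step}) produce a factor $(8n)^2$. This agrees with the size, for large exponents, of the connection coefficient in \cite[\S2.2]{Sh17}.
\end{remark}

\section{The limit set}\label{sec:limit}
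We use the definition of \cite{JR}, in the coordinates of Section \ref{sec:auto}.

\begin{definition}
The \emph{limit set} $\Omega\subset\mathcal S$ of a solution consists of all finite limits of $(Q,Q',\Lambda)(t_j)$ along sequences with $\Real t_j\to-\infty$.
\end{definition}

Let $D_\pm$ be the quadrant $|x|\le r$, $\pm\tau\ge0$, and let $\kappa$ be the number of these two quadrants in which $L$ is unbounded.
As $\log L$ is Lipschitz, $\kappa$ does not depend on $r$.

\begin{proposition}\label{prop:curve}
Let $\sigma\notin\R$, and let $L$ be unbounded in $D_\pm$.
Then there are levels $\mu_n$ and an index $m$ as in Theorem \ref{th:stairs}, such that each horizontal line with $\pm\tau$ large contains a crossing of type $\mu_m$, depending continuously on $\tau$, with
$$
k_m\xi_m=-|\Imag\sigma|\,|\tau|+O(1).
$$
\end{proposition}

\begin{proof}
Take $M$ much larger than the bound for $L$ on the real axis and than the squared moduli of the non-regular levels.
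By continuity on vertical segments, there are points of $D_\pm$ with $L=M$ and $x$ arbitrarily small.
If such a point is not a crossing, apply Lemma \ref{lem:passage} with $\omega=i$ or $\omega=-i$. Its hypothesis holds by Theorem \ref{th:exponent}, as $|x|$ is constant on the ray.
We reach a crossing, and we do not meet the real axis, since $L\asymp M$ on the way.
Thus $D_\pm$ contains crossings with $x$ arbitrarily small, of a fixed type $\mu_m$ with $\Real\mu_m\asymp\sqrt M$.

Suppose that $\mu_m$ is a $Q$-level, the other case being the mirror image. At crossings of this type, (\ref{eq:neck}) gives
$$
\big(\log(Q/R)\big)'=2\mu_m+1+O(|x|^{1/4}).
$$
So the curve $|Q/R|=1$ is smooth there. Since $\Imag\mu_m\ne0$, in one direction along it $\xi$ decreases at a rate bounded away from zero.
Follow that direction. By Theorem \ref{th:exponent} and continuity, the type does not change, so the curve continues to $\xi=-\infty$.
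The error term is integrable along it, and hence $k_m\xi-\tau\,\Imag\mu_m$ is bounded.
The curve stays in $D_\pm$ because $L\asymp M$ on it, and it is a graph over $\tau$ because $k_m>0$.
\end{proof}

The following device will be used three times.
Suppose an asymptotic formula is known along a ray going to $\xi=-\infty$.
Integration over transversal segments of bounded length gives the same formula, with the same constants, at the far end of every parallel line.
We then integrate back from infinity along each line separately, and obtain estimates that are uniform in the line.

\begin{proposition}\label{prop:nonreal}
Let $\sigma\notin\R$. If $\sigma$ is non-resonant, then $\kappa=2$ and $\Omega$ meets every $\Gamma_{\sigma+2k}$. If $\sigma$ is resonant, then $\kappa\le1$.
\end{proposition}

\begin{proof}
In the non-resonant case all levels are regular.
Take real points $t_j\to-\infty$ at a common level $\mu$, with the sign chosen so that $\Imag\mu>0$.
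Apply Lemma \ref{lem:passage} repeatedly with $\omega=-i$, and also with $\omega=i$.
Going down from $t_j$, the solution passes through the levels $\mu,\mu+1,\mu+2,\dots$, and going up through $-\mu,-\mu+1,\dots$.
By Theorem \ref{th:exponent}, any fixed number of these passages is completed when $j$ is large. So $\kappa=2$.
Up to sign, every level is traversed from one crossing to another, and therefore has a centre on this line.
At the centres of a fixed $Q$-level, $(Q,Q',\Lambda)$ is bounded. This gives a point of $\Omega$ on the corresponding conic.

Now let $\sigma$ be resonant and, say, $L$ unbounded in $D_-$.
Go up from the crossings of Proposition \ref{prop:curve}, through the levels $-\mu_m,-\mu_m+1,\dots$, as far as the first non-regular level $\mu$.
We may assume that it is a $Q$-level. Then $f(\mu)=0$ and $\Imag\mu<0$.
At the last crossing $s+a$ is bounded away from zero, because the preceding level is regular. So $X_-$ is large and dominant there.

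The relations (\ref{eq:X}) need only $\lambda\approx\mu\ne0$ and $|x|q^2\lesssim1$, with $q\asymp1+X$.
They show that, further up, $X_-$ remains dominant and decreases until $|X_-|=1$. At that point $t_0$ we have $X_+=O(|x|^{1/4})$.
From $t_0$, follow the ray to the left on which $\Real(\mu t)$ is constant.
While $X\le3$, Theorem \ref{th:exponent} and (\ref{eq:X}) give
$$
\lambda=\mu+O(|x|^{1/4}),\qquad X_\pm'=\pm\mu X_\pm+O(|x|^{1/4}),\qquad X_+X_-=O(|x|^{1/4}).
$$
Hence $|X_-|$ tends to a limit near $1$, and $X_+\to0$.
On the parallel line at height $\ell>0$ above this ray, the limit of $|X_-|$ is multiplied by $e^{\ell\,\Imag\mu}<1$.
Integrating back, we find $X\le3$ and $\Lambda$ bounded on all these lines, for $|x|$ below a constant independent of $\ell$.
The remaining part of $D_+$ with small $|x|$ lies in a sector of Theorem \ref{th:exponent}. So $L$ is bounded in $D_+$.
\end{proof}

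\begin{proposition}\label{prop:real}
Let $\sigma$ be real and non-resonant.
\begin{itemize}
\item[(i)] If $\sigma\notin\Z$, normalise it so that $0<\sigma<1$. Then $y=1+Cx^\sigma(1+o(1))$ as $x\to0$, uniformly in $\arg x\in\R$, with $C\ne0$.
\item[(ii)] If $\sigma\in\Z$, then on each horizontal line with $|\tau|$ large the leftmost crossing has type $\mu_0=0$, depends continuously on $\tau$, and satisfies
$$
k_0\xi_0=-2\log|\tau|+O(1).
$$
To the left of these crossings, and in each horizontal half-strip, $Q$ is finite for large $|t|$ and tends to infinity with $|t|$.
\end{itemize}
\end{proposition}

\begin{proof}
We first show that one of the following occurs on the negative real axis:
\begin{itemize}
\item[(A)] along a sequence $t_j\to-\infty$, we have $Q,R\to\infty$ and $s\to s_0$, a $Q$-level in $(-1,0)$;
\item[(B)] the solution eventually stays in one zone, and the energy of that zone tends to $0$.
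\end{itemize}
At a crossing far to the left, $s$ is close to a $Q$-level $s_0\ne-a$, so $Q$ and $R$ are large.
If $s_0=-\frac12$ occurs arbitrarily far to the left, then (A) holds.
Otherwise, by (\ref{eq:h}), in moving to the left we pass from the $Q$-zone to the $R$-zone if $s_0<-\frac12$, and the other way if $s_0>-\frac12$.
In both cases the modulus of the level changes from the larger of $|s_0|$, $|s_0+1|$ to the smaller.
This can happen only finitely often. So the solution eventually stays in one zone, say the $Q$-zone, and $\Lambda\to\mu^2$ with $\mu\ge0$.

If $\mu=0$ we have (B). Let $\mu>0$. As in Lemma \ref{lem:passage}, $X_-$ dominates for all large negative $t$, and $\log|X_-|\sim-\mu t$.
Then (\ref{eq:size}) forces $\mu\le\frac12$. By (\ref{eq:X}), $X_+/X_-\to0$, so $Q\to\infty$ and $Q'/Q\to-\mu$.
By (\ref{eq:neck}), $s\to-\mu$, and (A) holds.
Since (A) implies $\sigma\notin\Z$ and (B) implies $\sigma\in\Z$, they correspond to (i) and (ii).

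\emph{Case (A).} With $u=1/Q$ and $v=1/R$, (\ref{eq:neck}) becomes
$$
u'/u=-s+O(u),\qquad v'/v=s+1+O(v),\qquad s'=O(|u|+|v|).
$$
To the left of $t_j$, for large $j$, $u$ and $v$ decay exponentially and $s$ stays near $s_0$. So $s$ converges, and its limit is $s_0$ because it is a level.
Hence $U=ue^{s_0t}$ and $V=ve^{-(s_0+1)t}$ have non-zero limits $U_0$, $V_0$. The same limits hold on every horizontal line.

Put $\varepsilon=\min(-s_0,1+s_0)$. While $|U|\le2|U_0|$, $|V|\le2|V_0|$ and $|s-s_0|\le1$, we have $|u|+|v|\lesssim|x|^\varepsilon$ independently of $\tau$, because $s_0$ is real.
Integration from $\xi=-\infty$ shows that $s-s_0$, $\log(U/U_0)$ and $\log(V/V_0)$ are $O(|x|^\varepsilon)$.
These bounds therefore persist in a left half-plane. As $y=(1+u)/(1-u)$, we obtain (i) with $\sigma=-s_0$.

\emph{Case (B).} Suppose that the zone is the $Q$-zone. Non-resonance gives $ab\ne0$.
By (\ref{eq:size}) and (\ref{eq:second}), $\Lambda=O(|x|^{1/2})$ and $Q''+ab=O(|x|^{1/2}q)$. Gronwall's inequality gives
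$$
Q=-\tfrac12abt^2+C_1t+C_0+O(|x|^{1/3}),
$$
together with the differentiated formula. The same holds at the far end of every horizontal line.

Fix $K$, take $|\tau|$ large, and integrate (\ref{eq:second}) from $\xi=-\infty$ in the region $|x||t|^4\le K$.
While $|Q|\le|ab||t|^2$, we get $\Lambda=O(|x||t|^2)$ and $Q''+ab=O(|x||t|^4)$. Thus
$$
Q=-\tfrac12abt^2+O(|t|),\qquad Q'=-abt+O(1),
$$
so the assumed bound holds throughout the region. By (\ref{eq:neck}), $s=O(1/|t|)$, and
$$
\Big|\frac QR\Big|=\frac{|x||Q|^2}{2|s+a|}=\Big(\frac{|ab^2|}8+o(1)\Big)|x||t|^4.
$$
For large $K$, the leftmost crossing therefore lies in the region and has $|x||t|^4\asymp1$. It has type $0$, and it is transversal by (\ref{eq:h}).
So $\xi_0=-4\log|\tau|+O(1)$, while $k_0=\frac12$.
In the mirror case, $R\sim-\frac12a_*b_*t^2$ and $|Q|\ge|R|$ to the left of the crossings. There $Q$ is finite, since $R\ne\pm1$.
\end{proof}

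\begin{theorem}\label{th:limit}
The limit set of every solution is invariant under the autonomous flow and is contained in $\bigcup_{k\in\Z}\Gamma_{\sigma+2k}$.
Limits taken within a sector $|\arg(-t)|\le\frac\pi2-\varepsilon$ lie on finitely many of these conics.
If $\sigma$ is non-resonant, then
$$
\Omega=\begin{cases}
\ \bigcup_{k\in\Z}\Gamma_{\sigma+2k},&\sigma\notin\R,\\[2pt]
\ \emptyset,&\sigma\in\R\setminus\Z,\\[2pt]
\ \bigcup_{\sigma+2k>0}\Gamma_{\sigma+2k},&\sigma\in\Z.
\end{cases}
$$
\end{theorem}

\begin{proof}
Invariance follows, as in \cite{JR}, from continuous dependence on initial values in the polynomial system (\ref{eq:second}).
The two inclusions follow from Theorem \ref{th:exponent}.
A conic of regular level is a single orbit, so it lies in $\Omega$ as soon as it meets $\Omega$.
The first two cases are now given by Propositions \ref{prop:nonreal} and \ref{prop:real}(i).

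Let $\sigma\in\Z$. Proposition \ref{prop:real}(ii) allows us to apply Theorem \ref{th:stairs} with $m=0$ and $\mu_n=n$.
For each fixed $Q$-level $n\ge1$, the centres of the passages have $\xi\to-\infty$ as $|\tau|\to\infty$. So $\Gamma_n\subset\Omega$.
It remains to exclude $\Gamma_0$ when $\sigma$ is even.
Outside the passages, $Q\to\infty$. On passages at $Q$-levels, $\Lambda$ is bounded away from zero.
In the $R$-zone, a bound on $Q$ is also a bound on $R$, and it forces $\Lambda\to a^2\ne0$.
\end{proof}

\begin{remark}
Non-real, non-resonant exponents occur for all parameters. Indeed, prescribe $Q=2$ and $\Lambda=\lambda^2$ at a point where $x$ is small. By Theorem \ref{th:exponent}, $\cos\pi\sigma$ is then as close to $\cos\pi\lambda$ as we wish.
Solutions of the other two kinds are constructed in \cite[\S2.1]{Sh17}.
\end{remark}

\begin{remark}
The conclusions do not come from our choice of coordinates.
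On the limit fibre of \cite{JR}, with coordinates $(y,z)$, the Hamiltonian $E$ is holomorphic. It equals $\Lambda/4$ plus a constant for $y\ne1$, and it is constant on the line $y=1$.
In the first and third cases of Theorem \ref{th:limit}, $E$ therefore maps the limit set of \cite{JR} onto an unbounded countable set. That limit set is thus neither compact nor connected.
In the second case, $y\to1$ and $2(y-1)z\to\sigma-1\pm\gamma\ne0$, where the sign depends on the choice of $\sqrt{-2\delta}$. The trajectory tends to a point of the infinity set of \cite{JR}, so the limit set is empty there too.

Hence \cite[Theorem 5.2]{JR} does not hold as stated. Its proof requires a bound on the energy that is uniform in $\Imag t$, and in general such a bound holds only in sectors.
Note also that the solutions in Proposition \ref{prop:real}(i) are branched at $x=0$ and have no poles or zeroes near it.
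\end{remark}

\section{Numbers of poles and zeroes}\label{sec:count}
Since $Q$ is a M\"obius function of $y$, it is enough to count the solutions of $Q=c$ for each fixed $c\in\C\cup\{\infty\}$. We call them $c$-points.
The first lemma uses ascending chains of ideals, in the manner of \cite{NoY}.

\begin{lemma}\label{lem:density}
The disk with centre $t_0$ and radius $L(t_0)^{-1/2}$ contains $O(1)$ $c$-points. The unit disk with the same centre contains $O(L(t_0))$.
\end{lemma}

\begin{proof}
As $\log L$ is Lipschitz, it suffices to bound the number of $c$-points within a small fixed multiple of $\varepsilon=L(t_1)^{-1/2}$ of a $c$-point $t_1$.

Let $c$ be finite. In the variable $(t-t_1)/\varepsilon$, the vector $(\varepsilon,x,Q,\varepsilon Q',\varepsilon^2\Lambda)$ is a trajectory of a fixed polynomial vector field $\mathcal D$.
Its initial value is bounded, by (\ref{eq:first}). So it is bounded on a disk of fixed radius.
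By Hilbert's basis theorem, for some $k$ the polynomial $\mathcal D^k(Q-c)$ lies in the ideal generated by $\mathcal D^j(Q-c)$, $j<k$.
Thus $Q-c\not\equiv0$ solves a linear equation of order $k$ with bounded coefficients on that disk.
Multiply it by a constant so that its $(k-1)$-jet at the centre has norm $1$.
It is then bounded on the disk, and its maximum on a smaller disk is bounded below. Jensen's formula bounds the number of its zeroes there.

The poles of $Q$ are simple and are zeroes of $R^2-1$, so the mirror argument applies to them unless $R\equiv\pm1$.
In that case $P=1/(xQ)$ solves a Riccati equation with bounded coefficients, and $P'=\pm\frac12$ where $P=0$. The poles are then uniformly separated.
\end{proof}

\begin{lemma}\label{lem:string}
Suppose that Theorem \ref{th:stairs} applies for $\tau_1\le\tau\le\tau_2$, with $t_m$ continuous in $\tau$, and that each of these lines carries the $n$-th passage. Let $n$ be large.
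If $c$ is finite and $\mu_n$ is a $Q$-level, or if $c=\infty$ and $\mu_n$ is an $R$-level, then these passages contain
$$
\frac{n+O(1)}\pi\,(\tau_2-\tau_1)+O(1)
$$
$c$-points. In the other two cases they contain none.
\end{lemma}

\begin{proof}
There are no poles of $Q$ in the $Q$-zone. At a finite $c$-point in the $R$-zone, $R$ and hence $\Lambda_*$ are bounded. This proves the last claim.

The crossings are transversal, so the passages vary continuously with $\tau$.
Fix a large $K$, put $\zeta=\log2X_+$, and let $B$ be the band formed by the segments around the centres on which $|\Real\zeta|\le K$.
Outside $B$ we have $X\ge e^K/3$. So there are no $c$-points outside $B$; for $c=\infty$, recall that $R=\pm1$ at a pole of $Q$.

In $B$, (\ref{eq:X}) gives $\zeta'=n+O(1)$. Each curve $\Real\zeta=\mathrm{const}$ is thus a graph over $\tau$, along which $\Imag\zeta$ increases at the rate $n+O(1)$.
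Hence $\zeta$ is injective on $B$. Its image consists of $(n+O(1))(\tau_2-\tau_1)/(2\pi)+O(1)$ complete cells
$$
|\Real\zeta|\le K,\qquad\phi+2\pi j\le\Imag\zeta\le\phi+2\pi(j+1),
$$
and two end pieces. The end pieces have diameter $O(1/n)$ in the $t$-plane, so they contain $O(1)$ $c$-points by Lemma \ref{lem:density}.
We choose $\phi\notin\pi\Z$ so that $\cosh\zeta\ne c$ on the boundaries of the cells.

At a $Q$-level, $Q=\cosh\zeta+O(n^{-2})$ in $B$. Rouch\'e's theorem gives two $c$-points in each cell.
At an $R$-level, $R=\cosh\zeta+O(n^{-2})$ and $R'/\lambda=\sinh\zeta+O(n^{-2})$. So on the boundary of a cell
$$
xQ=\frac{2(R'+a_*R-b_*)}{R^2-1}=\frac{2\lambda}{\sinh\zeta}\big(1+O(1/n)\big).
$$
Since $Q$ has no zeroes in the cell, the argument principle gives two poles.
\end{proof}

Put $G(\nu)=\nu\log\dfrac{8\nu}{er}$. For $\Phi>0$, the equation $G(N)=\Phi$ has the unique solution $N=\Phi/W\big(8\Phi/(er)\big)$, where $W$ is the Lambert function. Thus $N\sim\Phi/\log\Phi$ as $\Phi\to\infty$.

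\begin{theorem}\label{th:count}
Let $y$ be a solution of (\ref{eq:PV}) with exponent $\sigma$. For every $r>0$ and $c\in\C\cup\{\infty\}$, the following hold as $T\to\infty$.
\begin{itemize}
\item[(i)] If $\sigma\notin\R$ and $G(N)=|\Imag\sigma|\,T$, then
$$
n(T)=\kappa\left(\frac{TN^2}{12\pi}+\frac{N^3}{18\pi|\Imag\sigma|}\right)+O(T^2).
$$
Here $\kappa=2$ if $\sigma$ is non-resonant, and $\kappa\in\{0,1\}$ otherwise.
\item[(ii)] If $\sigma$ is a non-resonant integer and $G(N)=2\log T$, then
$$
n(T)=\frac{TN^2}{2\pi}+O(T\log T).
$$
\item[(iii)] For every real $\sigma$, $n(T)=O(T^2)$. If $\sigma\in\R\setminus\Z$ is non-resonant, then $n(T)=0$ for all $T$ when $r$ is small enough.
\end{itemize}
\end{theorem}

\begin{proof}
In (i), a quadrant in which $L$ is bounded contributes $O(T^2)$, by Lemma \ref{lem:density}.
Consider a quadrant in which $L$ is unbounded in case (i), or either quadrant in case (ii).
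Put $\Phi=|\Imag\sigma|\,|\tau|$ or $\Phi=2\log|\tau|$ respectively.
Apply Theorem \ref{th:stairs}, with $2r$ in place of $r$, to the crossings of Proposition \ref{prop:curve} or \ref{prop:real}. It gives
\begin{equation}\label{eq:position}
k_n(\xi_n-\log r)=G(n)-\Phi+O(\log2n).
\end{equation}
Hence, for large $n$, the $n$-th passage lies in $|x|<r$ if $\Phi\ge G(n)+C\log n$, and does not meet $|x|<r$ if $\Phi\le G(n)-C\log n$.
In the intermediate range it lies in $|x|<2r$, so Lemma \ref{lem:string} still applies.
On the passage $|\xi|\lesssim1+\Phi/n$, and therefore
\begin{equation}\label{eq:modt}
|t|=|\tau|+O\big(1+\Phi^2/(n^2|\tau|)\big).
\end{equation}

(i) Outside the passages with large $n$, the function $L$ is bounded by Lemma \ref{lem:L}. That region contributes $O(T^2)$.
By (\ref{eq:position}), only $n\le N+O(1)$ occur in $|t|<T$, and then $n\log n\lesssim T$.
By Lemma \ref{lem:string} and (\ref{eq:modt}), each $n$ of the appropriate parity contributes
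$$
\frac{n+O(1)}\pi\left(T-\frac{G(n)}{|\Imag\sigma|}+O\Big(\log n+\frac T{n^2}\Big)\right)+O(1)=\frac n\pi\left(T-\frac{G(n)}{|\Imag\sigma|}\right)+O(T).
$$
The sum over that parity is, up to $O(NT)$,
$$
\frac1{2\pi}\int_0^N\nu\left(T-\frac{G(\nu)}{|\Imag\sigma|}\right)d\nu=\frac1{2\pi}\left(\frac{TN^2}6+\frac{N^3}{9|\Imag\sigma|}\right),
$$
because $\int_0^N\nu G(\nu)\,d\nu=\frac13N^2G(N)-\frac19N^3$.
There are $\kappa$ such quadrants, and Proposition \ref{prop:nonreal} gives the statement on $\kappa$.

(ii) By Proposition \ref{prop:real}, only finitely many $c$-points lie outside the passages.
The passages lie in $\xi\ge-4\log T-O(1)$. So those with bounded $n$ contribute $O(T\log T)$, by Lemma \ref{lem:density}.
Since $G'(\nu)\sim\log\nu$, (\ref{eq:position}) yields a constant $C'$ with the following property.
For $n\le N-C'$, the $n$-th passage lies in $|x|<r$ as soon as $|\tau|\ge T/n$. For $n\ge N+C'$, it does not meet $|x|<r$ when $|\tau|\le T$.
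Each $n\le N-C'$ of the appropriate parity thus contributes $nT/\pi+O(T)$, and the remaining $n$ contribute $O(NT)$ in total.
Each quadrant gives $TN^2/(4\pi)+O(T\log T)$.

(iii) The second statement follows from Proposition \ref{prop:real}(i).
For the first, choose a large $M$ such that $L<M-1$ on the real axis.
Where $M-1\le L\le M$ and $\chi'\ne0$, the number $s$ is within $O(|x|^{1/4})$ of a real level. So $\partial h/\partial\tau=O(|x|^{1/4})$ there, by (\ref{eq:h}).
With (\ref{eq:size}), this gives $\partial L/\partial\tau=O(|x|^{1/4})$ wherever $M-1\le L\le M$. Consequently
\begin{equation}\label{eq:realregion}
L\le M\qquad\text{for }\ \xi\le-4\log(2+|\tau|)-C.
\end{equation}

Choose an integer $m$ much larger than $\sqrt M$ and than the moduli of the non-regular levels. Then choose a small $r_0$.
While $L\lesssim m^2$ and $|x|\le r_0$, the modulus of the level changes only at crossings, and by at most $1$.
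Suppose that a horizontal line has no crossing in $|x|\le r_0$ with a type in $[m,m+1)$. Then $L\lesssim1$ on that part of the line, and hence also for $|x|\le r$.

On any other line, $L\lesssim1$ up to the first such crossing, and we apply Theorem \ref{th:stairs} from there.
By (\ref{eq:realregion}), $\xi_m\ge-4\log(2+|\tau|)-C$. Then (\ref{eq:stairs}) shows that only $n\lesssim\log(2+|\tau|)$ occur in $|x|\le r$.
Thus, in $|t|<T$, we have $L\lesssim\log^2T$ on a rectangle of area $O(T\log T)$, and $L\le M$ elsewhere.
Lemma \ref{lem:density} completes the proof.
\end{proof}

The formulae in the Introduction follow by substituting $N\sim|\Imag\sigma|\,T/\log T$ in (i) and $N\sim2\log T/\log\log T$ in (ii).

\appendix
\section{Derivation of the system}\label{sec:app}
Let $Y=Q'^2/(Q^2-1)=y'^2/(y(y-1)^2)$.
Write (\ref{eq:PV}) in the variable $t$ and multiply it by $2y'/(y(y-1)^2)$. For $\delta=-\frac12$ and non-constant $y$, it becomes
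\begin{equation}\label{eq:app}
\big(Y-2\alpha y+2\beta/y\big)'=\big(\tfrac12x^2Q-\gamma x\big)Q'.
\end{equation}
Put $p=-\frac12xR$, so that the first equation of (\ref{eq:system}) is $Q'=p(Q^2-1)-aQ+b$. Squaring gives
$$
Q'^2=(Q^2-1)H+a^2+b^2-2abQ,\qquad H=p^2(Q^2-1)-2p(aQ-b)+a^2.
$$
Since $a^2+b^2-2abQ=4\alpha(Q+1)+4\beta(Q-1)$, we have $H=Y-2\alpha(y-1)+2\beta(1/y-1)$.
On the other hand, $H'=2Q'(p'+p^2Q-ap)$. So (\ref{eq:app}) is equivalent to
$$
p'=-p^2Q+ap+\tfrac14x^2Q-\tfrac12\gamma x,
$$
which is the second equation of (\ref{eq:system}).

Expanding (\ref{eq:energies}) gives $\Lambda=H+b_*xQ-\frac14x^2(Q^2-1)$, and (\ref{eq:first}) follows. The equations for $Q'$ and $p'$ give
$$
H'=\big(\tfrac12x^2Q-b_*x\big)Q',\qquad Q''=HQ-ab+(Q^2-1)\big(\tfrac14x^2Q-\tfrac12b_*x\big),
$$
which are (\ref{eq:second}). These identities follow from (\ref{eq:system}) without division, so their mirror images hold even when $R$ is constant.

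\begin{thebibliography}{LNR18}

\bibitem[AK00]{AK} F. V. Andreev and A. V. Kitaev, \emph{Connection formulae for asymptotics of the fifth Painlev\'e transcendent on the real axis}, Nonlinearity \textbf{13} (2000), 1801--1840.

\bibitem[GIL13]{GIL} O. Gamayun, N. Iorgov and O. Lisovyy, \emph{How instanton combinatorics solves Painlev\'e VI, V and IIIs}, J. Phys. A \textbf{46} (2013), 335203.

\bibitem[Gu11]{Gu} D. Guzzetti, \emph{Poles distribution of PVI transcendents close to a critical point}, arXiv:1104.5066.

\bibitem[HL01]{HL} A. Hinkkanen and I. Laine, \emph{Solutions of a modified fifth Painlev\'e equation are meromorphic}, Report Univ. Jyv\"askyl\"a \textbf{83} (2001), 133--146.

\bibitem[Ji82]{Ji} M. Jimbo, \emph{Monodromy problem and the boundary condition for some Painlev\'e equations}, Publ. Res. Inst. Math. Sci. \textbf{18} (1982), 1137--1161.

\bibitem[JR17]{JR} N. Joshi and M. Radnovi\'c, \emph{Asymptotic behaviour of the fifth Painlev\'e transcendents in the space of initial values}, arXiv:1703.00100. Our references are to the arXiv text.

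\bibitem[LNR18]{LNR} O. Lisovyy, H. Nagoya and J. Roussillon, \emph{Irregular conformal blocks and connection formulae for Painlev\'e V functions}, J. Math. Phys. \textbf{59} (2018), 091409.

\bibitem[Mo26]{Mo} M. Morbello, \emph{Compactification of the fifth Painlev\'e foliation}, arXiv:2607.19285.

\bibitem[NY98]{NY} M. Noumi and Y. Yamada, \emph{Higher order Painlev\'e equations of type $A_l^{(1)}$}, Funkcial. Ekvac. \textbf{41} (1998), 483--503.

\bibitem[NoY99]{NoY} D. Novikov and S. Yakovenko, \emph{Trajectories of polynomial vector fields and ascending chains of polynomial ideals}, Ann. Inst. Fourier \textbf{49} (1999), 563--609.

\bibitem[Ok79]{Ok} K. Okamoto, \emph{Sur les feuilletages associ\'es aux \'equations du second ordre \`a points critiques fixes de P. Painlev\'e}, Japan. J. Math. \textbf{5} (1979), 1--79.

\bibitem[Sh04]{Sh04} S. Shimomura, \emph{Growth of modified Painlev\'e transcendents of the fifth and the third kind}, Forum Math. \textbf{16} (2004), 231--247.

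\bibitem[Sh08]{Sh08} S. Shimomura, \emph{Equi-distribution of values for the third and the fifth Painlev\'e transcendents}, Nagoya Math. J. \textbf{192} (2008), 89--109.

\bibitem[Sh17]{Sh17} S. Shimomura, \emph{Critical behaviours of the fifth Painlev\'e transcendents and the monodromy data}, Kyushu J. Math. \textbf{71} (2017), 139--185; arXiv:1602.08808.

\end{thebibliography}

\end{document}
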